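# Number fluctuations of an expanding SU($N$)-symmetric Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atom-number noise serves as a thermometer for SU($N$) Fermi gases, and its suppression by repulsion has been read as a measurement of the compressibility. The noise is recorded after time of flight, whereas the theory used to read it describes a gas in equilibrium. Here we follow the fluctuations through a smooth, stable, collisionless expansion, at any nonzero temperature and to all orders in the mean-field parameter $F\propto(N-1)k_Fa$. The compressibility factor $1/(1+F)$ does not survive a three-dimensional expansion. At long times the noise of a degenerate gas measures its entropy. Repulsion increases this noise, although it lowers the noise in the trap. A gas released from a cylindrical trap keeps the compressibility factor in one direction and loses it in the other, so that one set of images yields the temperature and the interaction strength separately.

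---

Shot-to-shot fluctuations reveal properties of a quantum gas that its mean density hides. In a Fermi gas the Pauli principle pushes them below the Poisson level [1, 2], and the fluctuation-dissipation theorem ties what remains to the temperature and the compressibility. Fluctuations have become an accurate in situ thermometer [3–5], and they remain in use for expanded clouds [6].

Alkaline-earth fermions add a second source of suppression, because each atom repels the $N-1$ other spin components [7]. Sonderhouse *et al.* [8] described the ratio of variance to mean atom number in a degenerate SU(10) gas by

$$\eta=\frac32\,\frac{T/T_0}{1+F_0},\qquad F_0=\frac2\pi (N-1)k_Fa .\tag{1}$$

Here $a$ is the scattering length, and $T_0$ and $k_F$ are the local Fermi temperature and wave number, which we take at the trap centre. He *et al.* [9] extended the equilibrium theory to all temperatures and to unequal spin populations.

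Equation (1) describes a gas at rest, but the images of ref. [8] were taken after the cloud had grown at least ninefold in every direction. Expansion merely rescales the correlations of an ideal gas [10] or of a spherically trapped unitary gas [11], since neither has an interaction length. The standard theory of time-of-flight noise neglects interactions during the flight [12]. To our knowledge, the fluctuations of a Fermi liquid with finite $a$ have not been followed through its expansion.

In this work we derive the noise at every expansion time, with equation (1) as the special case $t=0$. Our general formula has the dressed-particle form that Rostoker found for uniform plasmas [13]. We show that it holds in an inhomogeneous, evolving Fermi gas, adapting a stability method of Han-Kwan and Rousset [14]. We then use it to reverse the predicted sign of the interaction effect and to separate temperature from interactions, which the noise analysis of ref. [8] could do only with prior knowledge of $a$.

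**Noise during expansion**

We use the kinetic description of ref. [8] without its collision term. Each spin component has distribution $f$ and density $n=\int_p f$, where $\int_p=\int d^3p/(2\pi\hbar)^3$. It moves in the potential $Gn$, with $G=4\pi\hbar^2(N-1)a/m\ge0$. The gas starts in equilibrium at $T>0$ in a harmonic trap $U$ with frequencies $\omega_i$ and $N_\sigma$ atoms per spin state.

Let $\chi(\mathbf r)$ be $\partial n/\partial\mu$ for an ideal gas at the initial local density, and let $F(\mathbf r)=G\chi$. At low temperature $F(0)=F_0$. We draw the fluctuations from the thermal ensemble and propagate them with the linearized Vlasov equation. This keeps every order in $F$ and omits collisions, which scale as $F^2/N$.

The local noise spectrum $\mathcal V$ is defined, for any smooth window $W$, by

$$\lim_{k\to\infty}\Big\langle\Big|N\!\int d^3r\,W e^{-i\mathbf k\cdot\mathbf r}\,\delta n\Big|^2\Big\rangle=\int d^3r\,|W|^2\,\mathcal V(\mathbf r,\hat{\mathbf k},t).\tag{2}$$

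Large $k$ means $kR\gg1$, where $R$ is the radius of the expanded cloud. By Parseval's theorem, the variance in small bins follows by integrating $\mathcal V$ along the line of sight and averaging over $\hat{\mathbf k}$ in the image plane. We write $\eta=\mathcal V/Nn$ for the local noise per atom and $\bar\eta=\int\mathcal V\,d^3r/NN_\sigma$ for its cloud average.

We require three properties of the mean expansion:

1. The density stays smooth and decays rapidly at large distance.
2. Atoms leaving one point with different momenta do not refocus.
3. The local momentum distribution stays stable in the sense of Penrose [15].

The first is presupposed by any Vlasov treatment, and we do not prove it for general traps. The other two hold whenever the mean field is weak enough. Under these conditions we find (see Methods)

$$\mathcal V=N\int_p\frac{f(1-f)}{|\epsilon(\hat{\mathbf k}\cdot\mathbf p/m)|^2},\qquad \epsilon(u)=1-G\int_p\frac{\hat{\mathbf k}\cdot\nabla_{\mathbf p}f}{\hat{\mathbf k}\cdot\mathbf p/m-u-i0}.\tag{3}$$

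Here $f$ is the distribution at the place and time of the measurement. The Pauli factor is carried along with the atoms. The screening by $\epsilon$ is not, because the initial collective correlations dephase and are replaced by those of the diluted gas.

Suppose the cloud expands self-similarly by factors $b_i(t)$, as in the scaling ansatz of ref. [8]. Equation (3) then becomes

$$\mathcal V=\frac{N}{\Pi}\,\frac{k_BT\chi}{1+\Lambda F},\qquad \Lambda=\Big(\Pi\sum_i\frac{\hat k_i^2}{b_i^2}\Big)^{-1},\qquad \Pi=b_xb_yb_z,\tag{4}$$

with $\chi$ and $F$ taken at $r_i/b_i$. In the trap $\Lambda=1$, which reproduces equation (1). In a spherical expansion $\Lambda=1/b$.

**Loss of the compressibility signal**

The long-time limit needs no scaling ansatz. In comoving coordinates, free expansion is equivalent to a quarter period of trapped motion during which the scattering length falls to zero. A far-field image is therefore an in situ image of a gas whose interactions have been switched off, and $\epsilon=1$. Since the flow conserves the phase-space integral of $f(1-f)$,

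$$\mathcal V_\infty=N\int_p f(1-f),\qquad \bar\eta_\infty=\frac{k_BT}{N_\sigma}\int\chi\,d^3r .\tag{5}$$

In the trap the integrand would be $\chi/(1+F)$. The first of equations (5) extends to unequal populations as a sum over spin states. To leading order in $T/T_0$, the integral of $\chi$ also fixes the entropy $S$, so

$$\bar\eta_\infty=\frac{3}{\pi^2}\,\frac{S}{NN_\sigma k_B}.\tag{6}$$

The far-field noise thus gives the entropy per atom without knowledge of $a$ or of the trap frequencies.

Repulsion still affects equation (5), because it spreads the trapped cloud. At fixed temperature, atom number and trap, we prove for all $T$ and all $a\ge0$ that

$$\frac{\partial\bar\eta_{\rm trap}}{\partial a}<0<\frac{\partial\bar\eta_\infty}{\partial a}.\tag{7}$$

The interaction effect always has opposite signs in the trap and in the far field.

The crossover is explicit at first order in $F_0$, where we may take $b_i=(1+\omega_i^2t^2)^{1/2}$. With $k_BT_F=\hbar(6N_\sigma\omega_x\omega_y\omega_z)^{1/3}$ and $T\ll T_F$,

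$$\bar\eta=3\frac{T}{T_F}\Big[1+\frac{32}{105\pi}(3-7\Lambda)F_0\Big].\tag{8}$$

For round bins and imaging along $y$, the angular average of $\Lambda$ is exactly $1/b_y$. The signal is diluted by the expansion along the line of sight, and it changes sign at $b_y=7/3$.

At the centre of a spherical cloud, with $\varphi=\arctan\omega t$, the counterpart of equation (1) to the same order is

$$\eta=\frac32\frac{T}{T_0}\big[1-\alpha F_0\big],\qquad \alpha=\frac23+\frac{\cos\varphi}{3}-\frac{3\varphi\sin\varphi}{8}+\frac{\cos\varphi\sin^2\varphi}{24}.\tag{9}$$

The coefficient $\alpha$ falls from 1 in the trap to $2/3-3\pi/16\approx0.08$ in the far field.

The $^{87}$Sr experiment [8] had $F_0=0.40$ and a radial expansion factor $b_y=9.4$. The bracket in equation (8) is then 0.84 in the trap and 1.09 in the images. The same measured noise would correspond to a temperature about a fifth lower, moving the reported $T/T_F=0.16$ to between 0.12 and 0.13.

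This is a small-bin, leading-order estimate and not a refit of the data. It disagrees with the value $0.17\pm0.01$ obtained from density profiles in ref. [8], and we have not resolved that difference. Within the collisionless model, the reported agreement of the two thermometers cannot be attributed to the in-trap compressibility. The evidence for interactions from the cloud's aspect ratio is unaffected.

**Separating temperature from interactions**

The directional dependence of $\Lambda$ restores access to the compressibility. Consider a gas that is uniform along $z$ and is released from a round transverse trap of frequency $\omega$. The scale invariance of two-dimensional mean-field motion [16, 17] makes the self-similar solution exact for every $F$, with $b_x=b_y=b=(1+\omega^2t^2)^{1/2}$ and $b_z=1$.

Conditions 1 and 3 hold automatically. Condition 2 holds if the curvature of the initial mean-field potential stays below $3m\omega^2$. Equation (4) is then exact, with

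$$\Lambda=\frac{1}{1+\omega^2t^2\cos^2\theta},\tag{10}$$

where $\theta$ is the angle between $\mathbf k$ and the axis. Transverse wave vectors keep the full compressibility factor, and axial ones lose it.

Both directions lie in the plane of a side image. At any temperature their noise ratio is

$$\frac{\bar\eta_\parallel}{\bar\eta_\perp}=\frac1{n_0}\int_0^{n_0}\frac{1+F(n)}{1+F(n)/b^2}\,dn ,\tag{11}$$

where $n_0$ is the initial central density. For $b\gg1$ and $T\ll T_0$ we obtain, to all orders in $F_0$,

$$\frac{\bar\eta_\parallel}{\bar\eta_\perp}=1+\frac34F_0,\qquad \bar\eta_\perp=\frac52\,\frac{T/T_0}{1+\frac56F_0}.\tag{12}$$

The ratio gives $F_0$ and does not depend on the atom-number calibration. The second relation then gives $T/T_0$.

**Concluding remarks**

We have replaced the equilibrium description of SU($N$) number fluctuations by one that holds throughout the flight. Depending on the geometry, an image measures the entropy, the compressibility, or both.

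The results are semiclassical and collisionless. They require $1\ll kR\ll k_BT/\hbar\omega$. The upper limit, beyond which zero-point noise matters [18], also restricts equation (1). Corrections at the lower limit are given to first order in the Methods.

The number of collisions per atom in flight is at most of order $(N-1)(k_Fa)^2k_BT_F/\hbar\omega$. In ref. [8] this estimate is about 3 before Pauli blocking is included, and $k_BT/\hbar\omega\approx11$, so a quantitative reanalysis should include both collisions and zero-point noise. The cylindrical protocol deforms the Fermi surface and weakens Pauli blocking, and it therefore favours small clouds and large $N$.

## Methods

**Model:** We set $m=k_B=1$ and $\beta=1/T$. Without collisions there is no Langevin force, and fluctuations obey the linearized mean-field equation [19]. Averaging over spin states gives

$$Df=0,\qquad D\,\delta f=G\nabla\delta n\cdot\nabla_{\mathbf p}f,\qquad D=\partial_t+\mathbf p\cdot\nabla-G\nabla n\cdot\nabla_{\mathbf p}.$$

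Thus $f$ is the Fermi function of the energy $E=p^2/2+U+Gn$ that the trajectory had in the trap. With $s=f(1-f)$ we have $\nabla_{\mathbf p}f=-\beta s\nabla_{\mathbf p}E$, and initially $\int_p s=T\chi$.

The second variation of the grand potential gives the initial fluctuations the weight $\exp[-\frac N2\int d^3r(\int_p\delta f^2/s+\beta G\,\delta n^2)]$. We invert this quadratic form at each $\mathbf r$. The observable $N\int d^3r\int_pA\,\delta f$ then has variance

$$N\Big[\|A\|^2-\beta G\int d^3r\,\frac{|\zeta|^2}{1+F}\Big],\qquad \|A\|^2=\int d^3r\int_p s|A|^2,\quad \zeta=\int_p sA .\tag{13}$$

Integration by parts shows that this observable is conserved if

$$DA=\psi[A]\equiv G\,\nabla\cdot\int_pA\,\nabla_{\mathbf p}f .\tag{14}$$

We therefore solve equation (14) backwards from $A(t)=We^{-i\mathbf k\cdot\mathbf r}$ and insert $A(0)$ in equation (13).

**Conditions:** For $0\le t'<t''\le t$ we assume:

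1. $n$ is smooth, and all its derivatives decay faster than any power of $r$.
2. The matrix $(t''-t')^{-1}\partial\mathbf r(t'')/\partial\mathbf p(t')$ has a uniformly bounded inverse.
3. $\epsilon(u)\neq0$ for $\operatorname{Im}u\ge0$, for every $\mathbf r$, $\hat{\mathbf k}$ and time in $[0,t]$.

The window $W$ and its derivatives are bounded. The next three steps also allow a harmonic potential and a smoothly varying $G$ during the evolution.

**Local response:** Fix a position, a time and $\hat{\mathbf k}$. Put $v=\hat{\mathbf k}\cdot\mathbf p$ and

$$K(\tau)=iG\int_pe^{-iv\tau}\,\hat{\mathbf k}\cdot\nabla_{\mathbf p}f,\qquad\text{so that}\qquad \epsilon(u)=1-\int_0^\infty e^{iu\tau}K(\tau)\,d\tau .$$

Let $\rho$ solve $\rho=K+K*\rho$, where $*$ is convolution over $[0,\tau]$. Its transform $1/\epsilon-1$ is analytic in the upper half plane and smooth on the real axis, by condition 3. Hence $\rho$ and its derivatives decay faster than any power of $\tau$.

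The function $B(\tau,v)=1+\int_0^\tau e^{iv\tau'}\rho(\tau')\,d\tau'$ is therefore bounded, as are its derivatives in $v$ and $\mathbf r$. It tends to $1/\epsilon(v)$ as $\tau\to\infty$, and

$$\rho(\tau)=iG\int_pe^{-iv\tau}B(\tau,v)\,\hat{\mathbf k}\cdot\nabla_{\mathbf p}f.\tag{15}$$

**Stability at short wavelengths:** We show that solutions of equation (14) obey $\|A(t')\|\le C\|A(t_1)\|$ for $t'<t_1\le t$, with $C$ independent of wavelength. The argument follows the method of ref. [14].

Integration along trajectories gives $A(t')=A^0(t')-\int_{t'}^{t_1}dt''\,\psi(\mathbf r(t''),t'')$. Here $A^0$ is $A(t_1)$ carried along the trajectories, which preserves its norm. Substitution in equation (14) gives

$$(1-\mathcal K)\psi=\psi[A^0],\qquad \mathcal K\psi=-G\nabla\cdot\int_p\nabla_{\mathbf p}f\int_{t'}^{t_1}dt''\,\psi(\mathbf r(t''),t'').$$

By condition 2 and Hadamard's global inversion theorem, we may replace $\mathbf p$ by the mean velocity $\mathbf V=(\mathbf r(t'')-\mathbf r)/\Delta$, where $\Delta=t''-t'$. A momentum average of a trajectory integral then takes the form

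$$\int dt''\int d^3V\;\Phi(\mathbf r,\mathbf V,t',t'')\,\psi(\mathbf r+\mathbf V\Delta,t''),$$

with $\Phi$ smooth and rapidly decaying in $(\mathbf r,\mathbf V)$. Its kernel between spatial wave vectors $\mathbf q$ and $\mathbf q'$ is a Fourier transform of $\Phi$. It is therefore $O(\mathcal E)$, where, for any $M$,

$$\mathcal E=(1+|\mathbf q'-\mathbf q|)^{-M}(1+q|\Delta|)^{-M}.$$

Integration over $\Delta$ produces a factor $(1+q)^{-1}$. By Schur's test, the operator gains one spatial derivative in mean square over time.

Define $\|\psi\|_*^2=\int dt'\int d^3q\,|\hat\psi|^2/(1+q)$. The squared norm of a trajectory integral is the quadratic form of such an operator with weight $s$, so $\|\int dt''\psi\|\le C\|\psi\|_*$. The same bound holds with a factor $\nabla_{\mathbf p}E$ inside the time integral. Since $\nabla_{\mathbf p}f=-\beta s\nabla_{\mathbf p}E$, duality gives $\|\psi[A^0]\|_*\le C\|A(t_1)\|$.

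It remains to invert $1-\mathcal K$. The term in which the gradient acts on $\Phi$ has kernel $O(\mathcal E)$, and so does the error made by setting $t''=t'$ in $\Phi$. Up to these remainders, $\mathcal K$ multiplies the wave $e^{-i\mathbf q\cdot\mathbf r}$ at time $t''$ by $qK(q\Delta)$, with $K$ evaluated at $(\mathbf r,t',\hat{\mathbf q})$.

Define $\mathcal P$ in the same way for $q\ge1$, with $\rho$ in place of $K$, and as zero for $q<1$. Its kernel is $O(q\mathcal E)$, so it is bounded in $\|\cdot\|_*$. In the product $\mathcal P\mathcal K$, replace the intermediate wave vector in $\rho$ by $\mathbf q$, and evaluate the distribution inside $K$ at $t'$. Each replacement changes the kernel by $O(\mathcal E)$, and what remains is $q(\rho*K)(q\Delta)$. Because $\rho=K+\rho*K$,

$$(1+\mathcal P)(1-\mathcal K)=1-\mathcal R,$$

where $\mathcal R$ is a Volterra operator with kernel $O(\mathcal E)$. This kernel is a uniformly bounded operator at each pair of times, so the Neumann series of $\mathcal R$ converges whatever the size of $G$. Hence $\|\psi\|_*\le C\|\psi[A^0]\|_*$, and the bound on $A$ follows.

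**Short-wavelength limit:** Let $(\mathbf X,\mathbf P)$ be the point reached at time $t$ by the trajectory through $(\mathbf r,\mathbf p)$ at time $t'$. With $\tau=k(t-t')$ and $B$ evaluated at $(\mathbf X,t)$, put

$$A_*=W(\mathbf X)\,e^{-i\mathbf k\cdot\mathbf X}B(\tau,\hat{\mathbf k}\cdot\mathbf P).$$

This has the correct final value, and $DA_*=-kW(\mathbf X)e^{-i\mathbf k\cdot\mathbf X+i\tau\hat{\mathbf k}\cdot\mathbf P}\rho(\tau)$. Fix a small $\delta>0$.

For $\tau\le k^\delta$ we have $\mathbf X=\mathbf r+\mathbf p\tau/k+O(\tau^2/k^2)$ and $\mathbf P=\mathbf p+O(\tau/k)$. By equation (15), both $DA_*$ and $\psi[A_*]$ equal $-kW(\mathbf r)e^{-i\mathbf k\cdot\mathbf r}\rho(\tau)+O(1+\tau^2)$. The errors grow at most polynomially in $r$ and $p$, which the weight $s$ absorbs.

For $\tau>k^\delta$, condition 2 bounds $|\nabla_{\mathbf p}(\mathbf k\cdot\mathbf X)|$ below by a constant times $\tau$. Repeated integration by parts in $\mathbf p$ gives $\psi[A_*]=O(k\tau^{-M})$. The decay of $\rho$ gives the same bound for $DA_*$.

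Since $|dt'|=d\tau/k$, we obtain $\int_0^t\|DA_*-\psi[A_*]\|\,dt'=O(k^{3\delta-1})$. The stability bound and Duhamel's formula give $\|A(0)-A_*(0)\|=O(k^{3\delta-1})$.

For $t>0$, Liouville's theorem gives $\|A_*(0)\|^2\to\int d^3r\,|W|^2\int_p s/|\epsilon|^2$, evaluated at time $t$. The same integration by parts shows that $\zeta\to0$ for $A_*(0)$. The second term of equation (13) therefore vanishes, which proves equation (3). At $t=0$, equation (13) gives equation (4) directly, with $\Lambda=1$.

**Self-similar distributions:** Let $f$ be the initial distribution evaluated at $\tilde r_i=r_i/b_i$ and $\tilde p_i=b_ip_i-\dot b_ir_i$. Let $x$ be the component of $\tilde{\mathbf p}$ along the vector with entries $\hat k_i/b_i$. Let $\Gamma(x)$ be $s$ integrated over the other two components, normalized so that $\int\Gamma\,dx=T\chi$. It is positive and even. The other components drop out of $\epsilon$ by symmetry. After shifting and rescaling $u$,

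$$\epsilon(u)=1+\beta G\Lambda\int\frac{x\,\Gamma(x)\,dx}{x-u-i0}.$$

In the closed upper half plane, $\operatorname{Im}\epsilon$ vanishes only on the imaginary axis, where $\epsilon\ge1$. Condition 3 therefore holds.

On the real axis $\operatorname{Im}\epsilon=\pi\beta G\Lambda\,u\,\Gamma(u)$. The Kramers–Kronig relation for $1/\epsilon$ gives

$$\beta G\Lambda\int\frac{\Gamma}{|\epsilon|^2}\,du=1-\frac1{\epsilon(0)}=\frac{\Lambda F}{1+\Lambda F},$$

which is equation (4).

**Far field:** Choose any frequency $\Omega$ and put $b=(1+\Omega^2t^2)^{1/2}$ and $\varphi=\arctan\Omega t$. We use the standard comoving variables $\tilde{\mathbf r}=\mathbf r/b$ and $\tilde{\mathbf p}=b\mathbf p-\dot b\mathbf r$ [20], with time $\varphi/\Omega$ and density $\tilde n=b^3n$. The motion is generated by

$$\tilde H=\tfrac12\tilde p^2+\tfrac12\Omega^2\tilde r^2+G\cos\varphi\;\tilde n .$$

We impose conditions 1–3 on the closed interval $0\le\varphi\le\pi/2$. At its end the coupling is zero, so equation (3) gives equation (5). Equation (6) follows from the Sommerfeld formula $S=\frac{\pi^2}{3}NT\int\chi\,d^3r$.

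For a thermodynamically stable gas with unequal populations, $A$ and $\psi$ carry a spin index, and $K$, $\rho$ and $\epsilon$ become matrices. Condition 3 becomes $\det\epsilon\ne0$. The estimates are unchanged, and $\mathcal V_\infty=\sum_\sigma\int_pf_\sigma(1-f_\sigma)$.

**Sign of the interaction effect:** Put $w=\chi/(1+G\chi)$, and let $\langle\cdot\rangle_w$ and $\mathrm{Cov}_w$ denote the spatial mean and covariance with weight $w$. Differentiating the equilibrium condition at fixed $N_\sigma$ gives $\partial_Gn=w(\partial_G\mu-n)$ and $\partial_G\mu=\langle n\rangle_w$. Hence

$$\partial_G\int\chi\,d^3r=-\mathrm{Cov}_w\Big(\frac{d\chi}{dn},\,n\Big)\int w\,d^3r .$$

As a function of the ideal-gas chemical potential, $\chi$ is the convolution of the density of states $\propto\sqrt E$ with a squared hyperbolic secant. Both are log-concave, so $\chi$ is too [21]. Its logarithmic derivative is $d\chi/dn$. This derivative is analytic and not constant, so it decreases strictly with $n$. The covariance is negative, and $\bar\eta_\infty$ increases with $G$.

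In the trap, $\bar\eta=(T/N_\sigma)\,\partial N_\sigma/\partial\mu$ and $\partial_G(\partial\mu/\partial N_\sigma)=\partial\langle n\rangle_w/\partial N_\sigma$. Both $n$ and $w$ depend only on $\mu-U$, and $d^3r\propto U^{1/2}dU$. Therefore $\partial_\mu\langle n\rangle_w=\frac12\mathrm{Cov}_w(n,1/U)$. This is positive, since $n$ and $1/U$ both decrease with $U$. Thus $\bar\eta_{\rm trap}$ decreases with $G$, which completes the proof of equation (7).

**Low temperature:** Write $n=n_0y^3$ and $\chi=(3n_0/2T_0)\,y$. Equilibrium requires $U=T_0h(y)$, with $h=1-y^2+\frac23F_0(1-y^3)$. The volume inside a density contour is proportional to $h^{3/2}$. Integration by parts gives, to all orders in $F_0$,

$$\bar\eta_\infty=\frac{T}{2T_0}\,\frac{\int_0^1h^{3/2}dy}{\int_0^1y^2h^{3/2}dy},\qquad \Big(\frac{T_F}{T_0}\Big)^3=\frac{32}{\pi}\int_0^1y^2h^{3/2}dy .$$

To first order the numerator is $\frac{3\pi}{16}+(\frac\pi4-\frac2{15})F_0$ and the denominator is $\frac\pi{32}+(\frac\pi{16}-\frac8{105})F_0$. Hence $\bar\eta_\infty=3(T/T_F)(1+\frac{32}{35\pi}F_0)$.

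At finite time, the term $|\epsilon|^{-2}-1$ is already of order $G$. It can be evaluated on the ballistic flow, which is self-similar, so

$$\mathcal V=N(1-\Lambda F)\int_ps+O(G^2).\tag{16}$$

The ratio $\int\chi F\,d^3r/\int\chi\,d^3r=\frac{32}{15\pi}F_0$ then gives equation (8). The result for round bins follows because the angular mean of $(\cos^2\vartheta/b_x^2+\sin^2\vartheta/b_z^2)^{-1}$ is $b_xb_z$.

For equation (9), take $\Omega=\omega$. Consider an atom that arrives at the centre with comoving momentum $x\sqrt{2T_0}$. Integrating $\partial\tilde H/\partial\varphi$ along its unperturbed orbit gives its initial energy,

$$\frac{E}{T_0}=x^2+\frac23F_0[\cos\varphi+J(x)],\qquad J(x)=\int_0^\varphi\sin(\varphi-u)\,(1-x^2\sin^2u)^{3/2}du .$$

The Pauli noise per atom is $3T/(x\,\partial_xE)$, evaluated where $E=\mu=T_0(1+\frac23F_0)$. Equation (16) with $\Lambda=\cos\varphi$ gives

$$\alpha=\tfrac23+\tfrac13\cos\varphi-\tfrac23J(1)+\tfrac13J'(1).$$

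The last two terms equal $-\int_0^\varphi\sin(\varphi-u)(\frac34\cos u-\frac1{12}\cos3u)\,du$, which yields equation (9).

**Finite wavelengths:** At first order in $G$ the cloud-averaged noise can be found for every $\mathbf k$, without the short-wavelength argument. Take $W=1$. Then $\|A(t)\|^2=T\int\chi\,d^3r$ exactly, and $d\|A\|^2/dt'=2\operatorname{Re}\int\psi\zeta^*\,d^3r$. The right side is of order $G$ and can be evaluated on the ballistic flow, where

$$A=e^{-i\mathbf k'\cdot\mathbf r-i\mathbf Q\cdot\tilde{\mathbf p}},\qquad k_i'=k_i\frac{1+\omega_i^2tt'}{b_i^2},\qquad Q_i=\frac{k_i(t-t')}{b_i},$$

with $b_i=b_i(t')$. Let $\hat f$ and $\hat s$ be the transforms of $f$ and $s$ over $\tilde{\mathbf p}$. They are real and satisfy $\hat f=-2\beta\,\partial\hat s/\partial Q^2$. We find

$$\frac{d\|A\|^2}{dt'}=2G(t-t')\frac{\mathbf k\cdot\mathbf k'}{\Pi}\int d^3\tilde r\,\hat f\hat s=\beta G\lambda\frac{dY}{dt'},$$

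$$Y(Q)=\int d^3\tilde r\,\hat s^2,\qquad \lambda=\frac{\mathbf k\cdot\mathbf k'}{\Pi\sum_ik_ik_i'/b_i^2}.$$

The second equality uses $dQ^2/dt'=-2(t-t')\sum_ik_ik_i'/b_i^2$. Note that $\lambda(0)=1$ and $\lambda(t)=\Lambda$. On integrating by parts, the boundary term at $t'=0$ cancels the second term of equation (13). Equation (8) therefore holds at every wavelength, with $\Lambda$ replaced by

$$\Lambda_{\mathbf k}=\Lambda-\int_0^t\frac{d\lambda}{dt'}\,\frac{Y(Q)}{Y(0)}\,dt' .$$

This tends to 1 as $k\to0$ and to $\Lambda$ as $k\to\infty$, which confirms equation (16) independently for the cloud average.

For a cold gas, $\hat s=T\chi\sin(Qp_F)/(Qp_F)$, with $p_F$ the local Fermi momentum. A spherical cloud in the far field then has $\Lambda_{\mathbf k}\simeq15\pi^2/(64kR)$ for $kR\gg1$, where $R=t\sqrt{2T_0}$. The compressibility factor survives only at wavelengths comparable to the cloud size.

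**Cylinder:** Apply the comoving transformation with $\Omega=\omega$ to the transverse plane only. Now $n=\tilde n/b^2$, so the coupling stays equal to $G$ and the initial equilibrium is stationary in the new variables. This proves self-similarity and condition 1 in the transverse directions. The axial wave number is conserved, and the estimates above hold per unit length.

The comoving time is below $\pi/2\omega$. By Sturm comparison, no refocusing occurs in this time if the largest curvature of $U+Gn$ is below $4\omega^2$, which gives the criterion in the main text.

Finally, $d^2r=(2\pi/\omega^2)(1+F)\,|dn|/\chi$. Integrating equation (4) with $\Lambda=1$ and with $\Lambda=b^{-2}$ gives equation (11), together with

$$\bar\eta_\perp=Tn_0\Big/\int_0^{n_0}n\Big(\frac1\chi+G\Big)dn .$$

At low temperature $\chi$ and $F$ are proportional to $n^{1/3}$, and equations (12) follow.
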